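\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\Ah}{\widehat{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title{Covariant Schwinger Terms in All Even Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the anomalous commutator of covariantly regularized Gauss law operators for Weyl fermions on any closed spin manifold of dimension $2n-1$, with a general smooth spectral cutoff. It converges to a local $c$-number, which we give in closed form. A cutoff on the energy of particle--hole pairs yields Kelnhofer's covariant Schwinger term, times the $\Ah$-form, for all $n$. In 1+1 and 3+1 dimensions every cutoff gives this answer. Tsutsui's formula is never obtained. From 5+1 dimensions on, covariance does not fix the result: the limits form a family with $\lfloor (n-1)/2\rfloor$ parameters, and the Gaussian cutoff does not give Kelnhofer's term.
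\end{abstract}

\section{Introduction}

When Weyl fermions are quantized in an external gauge field, the algebra of the Gauss law operators acquires a Schwinger term \cite{Fa,Mi}. In the consistent formalism this term is a cocycle, and index theory determines it in every dimension \cite{CMM}. If the current is regularized covariantly, one obtains instead the covariant Schwinger term \cite{HS,NT,DT,Ke1}, which in general is not a cocycle. Algebraic schemes for its computation were proposed by Tsutsui \cite{Ts} and by Kelnhofer \cite{Ke2}. They agree on the covariant anomaly, but their Schwinger terms have opposite signs \cite{Ek1,AES}.

Adam, Ekstrand and S\'ykora \cite{AES} decided this question in favour of Kelnhofer. In 1+1 dimensions they evaluated the commutator directly, in particular with the Gaussian cutoff of Hosono and Seo \cite{HS}. In 1+1 and 3+1 dimensions they also inferred it from the anomaly by the method of Wess, following \cite{Ke1}. That method applies in any even dimension, but it starts from an ansatz for the contact terms of current products and does not construct the commutator. The Gaussian calculation in \cite{AES} assumes that the anomalous part is a $c$-number. Ekstrand \cite{Ek2} gave a geometrical definition in all dimensions, which produces Kelnhofer's term after a non-local $\eta$-form has been discarded.

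Other related work concerns the consistent term and the curvature of the vacuum bundle, which have been expressed by operator residues \cite{Mi2,CFNW,MP}. A dependence of the Gauss law commutator on the choice of point-splitting kernels was studied in \cite{BS}. We are not aware of an evaluation of the covariant commutator for general dimension and general cutoff.

Here we shall carry out this evaluation, with proofs. Space is an arbitrary closed spin manifold of dimension $2n-1$, and the gauge field is external. The matrix element of the charge density between levels $\lambda,\lambda'$ is multiplied by $\varphi(h|\lambda|,h|\lambda'|)$, where $\varphi$ is a smooth cutoff function and $h\to0$. We obtain the following.
\begin{enumerate}
\item[(i)] For every $\varphi$, the anomalous commutator converges, as a quadratic form on a dense subspace of Fock space, to a local $c$-number. It is given by eq.~\eqref{main}. No divergent or non-local term is left.
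\item[(ii)] If $\varphi$ depends only on $|\lambda|+|\lambda'|$, the limit is Kelnhofer's term, including its $\Ah$-correction, for every $n$. For $n\le2$, and for abelian fields in any dimension, this holds for all $\varphi$. No cutoff gives Tsutsui's formula.
\item[(iii)] For $n\geq3$ the limit depends on $\varphi$. The possible limits form an affine space of dimension $\lfloor (n-1)/2\rfloor$, and no two of them differ by a coboundary. We determine exactly which cutoffs give Kelnhofer's term. The Gaussian is not among them: for a certain $SU(2)$ configuration in 5+1 dimensions it gives $3/5$ of Kelnhofer's value.
\end{enumerate}
Thus the conclusion of \cite{AES} extends to all dimensions and to curved space, but beyond 3+1 dimensions it needs a condition on the regularization.

The main tool is Getzler's rescaling \cite{Ge,BGV}, together with a version of the cancellation found by Bismut and Freed in odd dimensions \cite{BF,Po2}. The expansion in iterated commutators with the squared Hamiltonian is the one used by Connes and Moscovici \cite{CM}.

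Section 2 recalls the covariant cochains and fixes their sign. Section 3 defines the regularized commutator and gives its limit. Section 4 treats the dependence on the cutoff and lists the results in low dimensions. The longer parts of the proof are in Appendices A--C.

\section{Covariant cochains and their sign}

Let $M$ be a closed Riemannian spin manifold of dimension $d=2n-1$, and let $\cE$ be a hermitean vector bundle over $M$ with a unitary connection $A$. The curvature of $A$ is $F$, and $D$ is the covariant derivative. Infinitesimal gauge transformations $X,Y$ are smooth anti-hermitean endomorphisms of $\cE$. With $R$ the Riemann curvature, we put
\begin{equation}
\sF=\frac{i}{2\pi}F,\qquad
\Ah=\det{}^{1/2}\frac{iR/4\pi}{\sinh(iR/4\pi)} .
\end{equation}
The one-particle Hamiltonian is
\begin{equation}\label{H}
H=-i\gamma^j\nabla_j,\qquad \{\gamma^j,\gamma^k\}=2\delta^{jk},\qquad
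\gamma^1\cdots\gamma^d=i^{\,n-1},
\end{equation}
with hermitean $\gamma^j$ referring to an oriented orthonormal frame.

All our results can be expressed by the polynomial
\begin{equation}\label{W}
W(\sigma)=W(\sigma;X,Y)=\int_M\Ah\,\tr\big(X\,e^{\sigma\sF}\,DY\,e^{(1-\sigma)\sF}\big),
\end{equation}
which has degree at most $n-1$. Since $D\sF=0$ and $d\Ah=0$, Stokes' theorem gives
\begin{equation}\label{Wsym}
W(\sigma;X,Y)=-\int_M\Ah\,\tr\big(DX\,e^{\sigma\sF}\,Y\,e^{(1-\sigma)\sF}\big)=-W(1-\sigma;Y,X).
\end{equation}

On a flat manifold, Kelnhofer's cochains with one and two ghosts $v$ are \cite{Ke2,AES}
\begin{equation}\label{chain}
c_n(n+1)\tr(vF^n),\qquad c_n\frac{n(n+1)}{2}\str(v,\delta A,F^{n-1}).
\end{equation}
Here $c_n=-(i/2\pi)^n/(n+1)!$, $\delta$ is the BRST operator, and $\str$ is the symmetrized trace. Tsutsui's scheme gives the same first cochain and the negative of the second. Now $\int_0^1\sigma^p(1-\sigma)^q\,d\sigma=p!\,q!/(p+q+1)!$, so that integrating \eqref{W} over $\sigma$ symmetrizes the trace. Hence the second cochain, evaluated on $X,Y$ and supplied with the factor $\Ah$, is
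\begin{equation}\label{SK}
S_K(X,Y)=\frac{i}{2\pi}\int_0^1W(\sigma)\,d\sigma ,
\end{equation}
up to a sign which we now fix.

Two conventions affect this sign, and both change the consistent and the covariant terms together. The first is the chirality. With \eqref{H}, a path of connections $A(\tau)$ satisfies
\begin{equation}\label{flow}
\lim_{t\to0}\sqrt{t/\pi}\;\Tr\big(\dot H e^{-tH^2}\big)=-\frac{i}{2\pi}\int_M\Ah\,\tr\big(\dot A\,e^{\sF}\big),
\end{equation}
see Appendix A. The left hand side is the smoothed rate at which levels cross zero. The right hand side is the integral over $M$ of the $d\tau$-component of $-\Ah\tr e^{\sF}$ on $\mathbb R\times M$. This is the first cochain in \eqref{chain} with $v=1$. Our chirality therefore matches the normalization $c_n$ in the same way for all $n$.

The second convention is the rule for evaluating a form with two ghosts on $X,Y$. It does not depend on $n$, and we fix it on the circle. There the consistent currents are normal ordered with respect to the spectral projections $\Pi_\pm$ of $-i\partial$, and their Schwinger term is
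\begin{equation}\label{cons}
\Tr(\Pi_-X\Pi_+Y-\Pi_-Y\Pi_+X)=-\frac{i}{2\pi}\int\tr(X\,dY).
\end{equation}
For $n=1$ and $A=0$, Kelnhofer's term is the negative of this representative of the consistent term \cite[Table 1]{AES}. So Kelnhofer's prediction is $+S_K$ and Tsutsui's is $-S_K$. For $n=1$, eq.~\eqref{SK} agrees with eq.~(41) of \cite{AES}.

We shall also need the even part of $W$ around $\sigma=1/2$. With $N=\lfloor (n-1)/2\rfloor$,
\begin{gather}
\frac12\big(W(\sigma)+W(1-\sigma)\big)=\sum_{l=0}^N(2\sigma-1)^{2l}\,V_l ,\label{even}\\
V_l(X,Y)=\frac{1}{4^l(2l)!}\int_M\Ah\,\tr\Big(X\,e^{\sF/2}\,(\ad\sF)^{2l}(DY)\,e^{\sF/2}\Big).\label{V}
\end{gather}
By \eqref{Wsym} each $V_l$ is antisymmetric in $X,Y$. In these terms,
\begin{equation}\label{SKV}
S_K=\frac{i}{2\pi}\sum_{l=0}^N\frac{V_l}{2l+1}.
\end{equation}

\section{Calculation in $2n$ dimensions}

\subsection{The regularized Gauss law}

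Let $\zeta_a$ be an orthonormal basis of eigenfunctions of $H$, with eigenvalues $\lambda_a$, and write $T_{ab}=(\zeta_a,T\zeta_b)$. We put $x_a=|\lambda_a|$, and $\epsilon_a=1$ for $\lambda_a\geq0$, $\epsilon_a=-1$ for $\lambda_a<0$. The annihilation operator of the mode $\zeta_a$ is $\alpha_a$. In the vacuum $|0\rangle$ the modes with $\epsilon_a=-1$ are filled. A trace class operator $T$ has the second quantization
\begin{equation}
q(T)=\frac12\sum_{a,b}T_{ab}\,[\alpha_a^\dagger,\alpha_b].
\end{equation}
This is an element of the algebra of canonical anticommutation relations which does not depend on the basis. It satisfies
\begin{equation}\label{q}
[q(T),q(T')]=q([T,T']),\qquad \langle0|q(T)|0\rangle=-\frac12\sum_a\epsilon_aT_{aa}.
\end{equation}

By a \emph{cutoff} we mean a real symmetric function $\varphi(x,y)$ with $\varphi(0,0)=1$ which is smooth on the closed quadrant $x,y\geq0$ and decreases rapidly with all its derivatives. For $h>0$ we define
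\begin{equation}
(X^h)_{ab}=\varphi_{ab}X_{ab},\qquad \varphi_{ab}=\varphi(hx_a,hx_b),\qquad j_h(X)=q(X^h).
\end{equation}
By Weyl's law $\sum_{a,b}|\varphi_{ab}|<\infty$, so $X^h$ is trace class. The choice $\varphi=e^{-(x^2+y^2)/2}$ is the regularization of Hosono and Seo in the form used in \cite[Section 3.2]{AES}. We have ordered the fermions symmetrically. The usual ordering would only add a $c$-number to $j_h(X)$, and thus a coboundary to the commutator.

Let $\cL_X$ be the derivative along the gauge orbit, $\cL_XA=DX$, so that $[\cL_X,\cL_Y]=\cL_{[X,Y]}$. The Gauss law operator and its anomalous commutator are
\begin{equation}
G_h(X)=\cL_X+j_h(X),\qquad C_h(X,Y)=[G_h(X),G_h(Y)]-G_h([X,Y]).
\end{equation}
They act on functions on the gauge orbit with values in the anticommutation algebra. Under a gauge transformation $g$ we have $H\to g^{-1}Hg$, and hence $Y^h\to g^{-1}(gYg^{-1})^hg$. Therefore
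\begin{equation}\label{LY}
\cL_XY^h=[X,Y]^h-[X,Y^h].
\end{equation}
Together with \eqref{q} this gives the exact identity
\begin{equation}\label{K}
C_h(X,Y)=q(K),\qquad K=[X-X^h,Y-Y^h]-[X,Y]+[X,Y]^h ,
\end{equation}
where $K$ is trace class. So $C_h$ contains no functional derivative, and at each $A$ it is a bounded operator on the Fock space built on $|0\rangle$.

\subsection{Removal of the cutoff}

Let $\Psi,\Psi'$ be finite linear combinations of states with finitely many particles and holes in the modes $\zeta_a$. We shall show that
\begin{equation}\label{main}
\begin{gathered}
\lim_{h\to0}\langle\Psi'|C_h(X,Y)|\Psi\rangle=S_\varphi(X,Y)\,\langle\Psi'|\Psi\rangle,\\
S_\varphi=\frac{i}{2\pi}\sum_{l=0}^N\mu_lV_l,\qquad \mu_l=\cM\big[(2\sigma-1)^{2l}\big].
\end{gathered}
\end{equation}
Here $\cM$ is the linear functional on polynomials in $\sigma$ with the moments
\begin{equation}\label{mom}
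\cM[\sigma^k]=m_k=(-1)^{k+1}\frac{2\sqrt\pi}{\Gamma(k+3/2)}\,\ell^{(k+1)}(1),
\end{equation}
and the function $\ell$ is obtained from the cutoff by
\begin{equation}\label{ell}
\ell(\rho)=\int_0^\infty\big(f(x,x\sqrt\rho)-f(x,x)\big)\frac{dx}{x},\qquad f=2\varphi-\varphi^2 .
\end{equation}
Note that $f$ is again a cutoff. The numbers $\mu_l$ do not depend on $M$, $A$ or $n$.

The matrix elements of $K$ are
\begin{equation}\label{Kab}
K_{ab}=\sum_c(1-\varphi_{ac})(1-\varphi_{cb})(X_{ac}Y_{cb}-Y_{ac}X_{cb})-(1-\varphi_{ab})[X,Y]_{ab}.
\end{equation}
For fixed $a,b$ they tend to zero, by dominated convergence. The matrix element of $q(K)-\langle0|q(K)|0\rangle$ between $\Psi'$ and $\Psi$ is a finite linear combination of the $K_{ab}$ with coefficients independent of $h$. It tends to zero as well, and only the vacuum expectation value remains to be computed.

Put $f_{ab}=f(hx_a,hx_b)$ and use $(1-\varphi)^2=1-f$. Then \eqref{q} and \eqref{Kab} give
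\begin{gather}
\langle0|C_h|0\rangle=\frac12\big(\Sigma_h(X,Y)-\Sigma_h(Y,X)\big)+\frac12\sum_a\epsilon_a(f_{aa}-\varphi_{aa})[X,Y]_{aa},\label{vev}\\
\Sigma_h(X,Y)=\sum_{a,b}\epsilon_a(f_{ab}-f_{aa})X_{ab}Y_{ba}.\label{Sigma}
\end{gather}
These sums converge absolutely. In Appendices A--C we prove that the last term of \eqref{vev} tends to zero, and that
\begin{equation}\label{limSigma}
\lim_{h\to0}\Sigma_h(X,Y)=\frac{i}{2\pi}\,\cM[W]
\end{equation}
for every cutoff $f$. By \eqref{Wsym}, $-\Sigma_h(Y,X)$ then tends to $\frac{i}{2\pi}\cM[W(1-\sigma)]$. Inserting \eqref{even} gives \eqref{main}.

\section{Dependence on the cutoff}

The first coefficient is universal. By the symmetry of $f$,
\begin{equation}
\ell'(1)=\frac14\int_0^\infty\frac{d}{dx}f(x,x)\,dx=-\frac14,\qquad \mu_0=m_0=-4\ell'(1)=1 .
\end{equation}
For $n\le2$ we have $N=0$, and for abelian fields $V_l=0$ when $l\geq1$. In both cases \eqref{main} and \eqref{SKV} give $S_\varphi=S_K$ for every cutoff. In each dimension there are abelian configurations with $S_K\ne0$, for instance constant flux on a torus. Hence no cutoff produces Tsutsui's formula $-S_K$.

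For the other coefficients, consider first cutoffs of the form $\varphi=\chi(\Omega(x,y))$, where $\Omega$ is positive and homogeneous of degree one. Then $f$ is of the same form, and Frullani's integral gives
\begin{equation}\label{Fru}
\ell(\rho)=-\log\frac{\Omega(1,\sqrt\rho)}{\Omega(1,1)},
\end{equation}
independently of the profile $\chi$.

\subsection{Cutoff on the pair energy}

Take $\Omega=x+y$. For levels of opposite sign, $x_a+x_b$ is the energy of the corresponding particle--hole pair. An example is $X^h=e^{-h|H|}Xe^{-h|H|}$. In this case
\begin{equation}
\ell(\rho)=-\log\frac{1+\sqrt\rho}{2},
\end{equation}
and the binomial series gives
\begin{equation}
\ell'(1+w)=\frac{(1+w)^{-1/2}-1}{2w}=\sum_{k\geq0}(-1)^{k+1}\frac{\Gamma(k+3/2)}{2\sqrt\pi\,(k+1)!}\,w^k .
\end{equation}
Thus $m_k=1/(k+1)$, and $\cM$ is the integral over $[0,1]$. We conclude that
\begin{equation}
S_\varphi=S_K\qquad\text{for all }n\text{ and all cutoffs }\varphi=\chi(x+y).
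\end{equation}

The separate parts of the commutator are obtained in the same way. For $[j_h(X),j_h(Y)]-j_h([X,Y])$ one finds \eqref{vev} with the opposite sign and with $f$ replaced by $\varphi^2$. For the cross-term $\cL_Xj_h(Y)$, eq.~\eqref{LY} leads to \eqref{vev} with $f$ replaced by $\varphi$. With the present cutoff, the current commutator therefore contributes $-S_K$ and each of the two cross-terms contributes $+S_K$. This is the pattern found by the method of Wess in \cite{Ke1,AES}.

\subsection{The Gaussian cutoff}

Take $\Omega=(x^2+y^2)^{1/2}$, which includes the cutoff of Hosono and Seo. Now $\ell(\rho)=-\frac12\log\frac{1+\rho}{2}$, and
\begin{equation}
m_k=\frac{\sqrt\pi\,k!}{2^{k+1}\Gamma(k+3/2)}=\int_0^1\Big(\frac{1-u^2}{2}\Big)^kdu .
\end{equation}
So $\cM$ amounts to putting $2\sigma-1=-u^2$ and integrating over $u$. The result is
\begin{equation}\label{SG}
S_{\rm Gauss}=\frac{i}{2\pi}\sum_{l=0}^N\frac{V_l}{4l+1},
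\end{equation}
to be compared with \eqref{SKV}. The two expressions differ for every $n\geq3$, because the $V_l$ are independent, as we shall see next.

\subsection{General case}

We first show that the terms $V_l$ with $l\geq1$ cannot be removed by redefining the Gauss law operators. Adding a $c$-number $b(X;A)$ to $G_h(X)$ changes the commutator by the coboundary
\[
\delta b(X,Y)=\cL_Xb(Y)-\cL_Yb(X)-b([X,Y]).
\]
Every coboundary is annihilated by
\begin{equation}
\delta U(X,Y,Z)=\sum_{\rm cycl.}\big(\cL_XU(Y,Z)-U([X,Y],Z)\big).
\end{equation}
Let $U=\sum_{l=1}^N\nu_lV_l$, with constants $\nu_l$ not all zero. Gauge invariance gives $\cL_XU(Y,Z)=U([X,Y],Z)+U(Y,[X,Z])$, and hence
\begin{equation}\label{dU}
\delta U(X,Y,Z)=\sum_{\rm cycl.}U([X,Y],Z).
\end{equation}

Take $M=T^{2n-2}\times S^1$, with $\theta$ the angle on the circle. Let $\omega$ be the standard symplectic form of the unit torus, and $\Lambda$ a line bundle on the torus with Chern form $\omega$. For integers $k_0,k_1$ put $\cE=\Lambda^{k_0+k_1}\oplus\Lambda^{k_0-k_1}$. Then $\sF=(k_0+k_1\tau_3)\omega$, with $\tau_3={\rm diag}(1,-1)$. Denote the off-diagonal part of $X$ by $X_\perp$. Since it anticommutes with $\tau_3$, eq.~\eqref{V} gives
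\begin{equation}\label{torus}
V_l(X,Y)=\binom{n-1}{2l}k_0^{\,n-1-2l}k_1^{\,2l}\int_M\tr(X_\perp\partial_\theta Y_\perp)\,d{\rm vol}.
\end{equation}
This holds for $l\geq1$, and also for $l=0$ if $X$ and $Y$ are off-diagonal. The monomials in $k_0,k_1$ are linearly independent, and therefore so are $V_0,\dots,V_N$.

In particular we may choose $k_0,k_1$ such that $U(X,Y)=u\int\tr(X_\perp\partial_\theta Y_\perp)$ with $u\neq0$. For diagonal $X$ and off-diagonal $Y,Z$, eq.~\eqref{dU} becomes
\begin{equation}
\delta U(X,Y,Z)=u\int_M\tr\big(X\,\partial_\theta[Y,Z]\big)\,d{\rm vol}.
\end{equation}
With $\eta\neq0$ a section of $\Lambda^{2k_1}$ over the torus, take
\[
X=i\sin\theta\,\tau_3,\qquad
Y=\begin{pmatrix}0&\eta\\-\bar\eta&0\end{pmatrix},\qquad
Z=i\cos\theta\begin{pmatrix}0&\eta\\\bar\eta&0\end{pmatrix}.
\]
Then $\delta U=4u\int\sin^2\theta\,|\eta|^2\neq0$. So $U$ is not the coboundary of any $b$, local or not, already for the gauge group $U(2)$.

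It remains to find the possible values of the $\mu_l$. For any cutoff write
\begin{equation}\label{kappa}
\ell(\rho)=-\log\frac{1+\sqrt\rho}{2}-\kappa(s),\qquad s=\frac{1-\sqrt\rho}{1+\sqrt\rho}.
\end{equation}
The symmetry of $f$ and Frullani's integral give $\ell(1/\rho)=\ell(\rho)+\frac12\log\rho$. The first term in \eqref{kappa} obeys the same relation, so $\kappa$ is even, with a Taylor series $\sum_{l\geq1}\kappa_ls^{2l}$.

Conversely, every even polynomial $\kappa$ with $\kappa(0)=0$ occurs. To see this, take
\[
\Omega(x,y)=(x+y)\exp\kappa\Big(\frac{x-y}{x+y}\Big)
\]
in \eqref{Fru}, with a smooth, compactly supported profile $\chi$ equal to $1$ near zero.

For $\rho=1+w$ we have $s^{2l}=4^{-2l}(w^{2l}-l\,w^{2l+1}+\dots)$. By \eqref{mom}, the coefficient $\kappa_l$ does not enter $m_k$ for $k<2l-1$. Its contributions to $m_{2l-1}$ and $m_{2l}$ are
\[
-\frac{2\sqrt\pi\,(2l)!}{4^{2l}\,\Gamma(2l+1/2)}\,\kappa_l
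\qquad\text{and}\qquad
-\frac{2\sqrt\pi\,l\,(2l+1)!}{4^{2l}\,\Gamma(2l+3/2)}\,\kappa_l .
\]
Since $\mu_l=4^l(m_{2l}-l\,m_{2l-1}+\dots)$, we obtain
\begin{equation}\label{tri}
\mu_l=\frac1{2l+1}-\frac{\sqrt\pi\,l\,(2l)!}{4^l\,\Gamma(2l+3/2)}\,\kappa_l+\big(\text{terms linear in }\kappa_1,\dots,\kappa_{l-1}\big).
\end{equation}
This system is triangular, with non-zero diagonal. Hence $\mu_1,\dots,\mu_N$ take all real values, and the limits $S_\varphi$ are exactly the elements of
\begin{equation}
S_K+\frac{i}{2\pi}\,{\rm span}_{\mathbb R}\{V_1,\dots,V_N\}.
\end{equation}
Moreover, a cutoff gives Kelnhofer's term for all backgrounds in $2n$ dimensions if and only if
\begin{equation}
\kappa(s)=O(s^{2N+2}).
\end{equation}

\subsection{Explicit evaluation}

Write $S_\varphi=\frac{i}{2\pi}\int_M\mathcal S$. Table 1 lists $\mathcal S$ for $n=1,2,3$. There $\{\,,\}$ is the anticommutator and $p_1=-\tr R^2/8\pi^2$.

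\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{||c|l|l||}\hline
Dim. & Cutoff & $\mathcal S$\\\hline
1+1 & any & $\tr(X\,DY)$\\\hline
3+1 & any & $\frac12\tr(X\{\sF,DY\})$\\\hline
5+1 & pair energy & $\frac16\tr(X\{\sF^2,DY\})+\frac16\tr(X\sF\,DY\,\sF)-\frac{p_1}{24}\tr(X\,DY)$\\\hline
5+1 & Gaussian & $\frac3{20}\tr(X\{\sF^2,DY\})+\frac15\tr(X\sF\,DY\,\sF)-\frac{p_1}{24}\tr(X\,DY)$\\\hline
\end{tabular}\\[3mm]
Table 1
\end{center}

For a general cutoff in 5+1 dimensions the first two coefficients are $(1+\mu_1)/8$ and $(1-\mu_1)/4$, where $\mu_1=\frac13-\frac4{15}\kappa_1$. The Gaussian has $\kappa=\frac12\log(1+s^2)$, and so $\mu_1=1/5$, in agreement with \eqref{SG}. It deviates from Kelnhofer's term by
\begin{equation}
S_{\rm Gauss}-S_K=-\frac1{60}\,\frac{i}{2\pi}\int_M\tr\big(X\,[\sF,[\sF,DY]]\big).
\end{equation}
In \eqref{torus} take $n=3$, $k_0=0$ and $k_1\neq0$, which is an $SU(2)$ background. For off-diagonal $X,Y$ the term $V_0$ vanishes while $V_1$ in general does not, and then $S_{\rm Gauss}=\frac35S_K$.

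\section*{Appendix}
\appendix

\section{The heat trace}

Let $P=H^2$. For an operator $T$ put $T^{(0)}=T$ and $T^{(r+1)}=[T^{(r)},P]$. We shall prove that, for $t\to0$,
\begin{gather}
\Tr\big(X^{(r)}YHe^{-tP}\big)=\beta_r\,t^{-r-1/2}+O(t^{-r}),\label{heat}\\
\beta_0=0,\qquad \beta_r=(-1)^r\frac{i\,r}{2\sqrt\pi}\,W^{(r-1)}(0)\quad(r\geq1),\label{beta}
\end{gather}
where $W^{(k)}$ is the $k$-th derivative with respect to $\sigma$. For $r=0$ the product $XY$ may be replaced by any smooth endomorphism of $\cE$.

We begin with some standard facts \cite[Chapters 2 and 4]{BGV}; for odd dimensions see also \cite{Po1}. The Lichnerowicz formula reads
\[
P=\nabla^*\nabla+\mathcal U,\qquad \mathcal U=\tfrac14{\rm scal}-\tfrac12\gamma^j\gamma^kF_{jk}.
\]
Fix a point of $M$ and use normal coordinates $\xi$ and the radial gauge for all bundles. The heat kernel with source at the origin has an asymptotic expansion
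\begin{equation}\label{exp}
p_t(\xi)\sim\Phi_t(\xi)\sum_{l\geq0}t^l\Theta_l(\xi),\qquad \Phi_t=(4\pi t)^{-d/2}e^{-|\xi|^2/4t}.
\end{equation}
It may be differentiated, it is uniform in the chosen point, and it is the formal solution of $(\partial_t+P)p=0$ with $\Theta_0(0)=1$. We treat the $\Theta_l$ as power series in $\xi$ with coefficients in the abstract Clifford algebra, tensored with the endomorphisms of the fibre of $\cE$. Assign the Getzler degrees
\[
\deg\xi^j=-1,\quad\deg t=-2,\quad\deg\gamma^j=\deg\partial_j=1,\quad\deg\Phi_t=0 .
\]
Leading parts multiply as in the exterior algebra, with $\gamma^j$ replaced by $d\xi^j$. The operator $\nabla_j$ has degree $1$, and $P$ has degree $2$ with leading part
\begin{equation}
P_0=-\sum_j\big(\partial_j+\tfrac14R_{jk}\xi^k\big)^2-F .
\end{equation}
Here $R_{jk}$ and $F$ are the curvature two-forms at the origin; the sign convention for $R_{jk}$ plays no role. The series $p$ has degree $0$. By Mehler's formula its leading part at $\xi=0$ is
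\[
(4\pi t)^{-d/2}\det{}^{1/2}\Big(\frac{tR/2}{\sinh(tR/2)}\Big)\,e^{tF}.
\]

Among the odd Clifford monomials only $\gamma^1\cdots\gamma^d$ has a non-zero spinor trace, namely $(2i)^{n-1}$. Hence an odd series of degree at most $m$ has trace $O(t^{-m/2})$ at $\xi=0$. Suppose that an odd operator $T$ has degree $2k+1$, and that its leading part is multiplication by a constant matrix-valued $(2k+1)$-form $\alpha$. Then
\begin{equation}\label{getz}
\tr(Tp_t)(0)\,d{\rm vol}=\frac{t^{-k-1/2}}{2\sqrt\pi}\Big(\frac{i}{2\pi}\Big)^k\big[\Ah\,\tr(\alpha\,e^{\sF})\big]_d+O(t^{-k}),
\end{equation}
where $[\ ]_d$ is the part of form degree $d$. For $T=\dot H=-i\gamma^j\dot A_j$ this gives \eqref{flow}.

The operator $X^{(r)}YH$ has degree up to $2r+2$, so \eqref{getz} does not apply to it directly. To lower the degree we use the following observation.

\emph{Let $w=\Phi_t\sum_{l\geq0}t^lw_l(\xi)$ with $w_0(0)=0$. If $(\partial_t+P)w$ has degree at most $m+2$, then $w$ has degree at most $m$.}

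Indeed, the degree of $w$ is at most $d$. If it exceeded $m$, the leading part of $w$ would be annihilated by $\partial_t+P_0$. All terms of $P_0$ except the flat Laplacian raise the form degree. So the component of lowest form degree in this leading part would solve the flat heat equation. For its coefficients $w_l'$ this means $(l+\xi\cdot\partial)w'_l=\sum_j\partial_j^2w'_{l-1}$, with $w'_{-1}=0$ and $w_0'(0)=0$. Then all $w'_l$ vanish, which is a contradiction.

Now let $\Xi=\gamma^j\xi^j$ be Clifford multiplication by the radial vector field $\mathcal R$. In the radial frame $e_j$ we have $\nabla_j\mathcal R=e_j+O(|\xi|^2)$ and $\nabla^*\nabla\mathcal R=O(|\xi|)$. The commutator $[\mathcal U,\Xi]$ is linear in $\gamma$ and vanishes at $\xi=0$. Therefore
\begin{equation}\label{PXi}
[P,\Xi]=-2\gamma(\nabla_j\mathcal R)\nabla_j+\gamma(\nabla^*\nabla\mathcal R)+[\mathcal U,\Xi]=-2iH+iQ,
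\end{equation}
with an odd operator $Q$ of degree at most $0$. Put
\[
w=(2tH-i\Xi)\,p .
\]
Since $2t\,(-i\gamma^j\nabla_j\Phi_t)=i\Xi\,\Phi_t$, this series has the above form with $w_0=0$. By \eqref{PXi} it satisfies $(\partial_t+P)w=Qp$. Hence $w$ has degree at most $-2$.

Let $B=X^{(r)}Y$, which is even and has degree at most $2r$. Because $\Xi$ vanishes at the origin,
\begin{equation}\label{BH}
(BHp)(0)=\frac{i}{2t}\big([B,\Xi]\,p\big)(0)+\frac1{2t}(Bw)(0).
\end{equation}
The last term has degree at most $2r$, and so its trace is $O(t^{-r})$. For $r=0$ we have $[B,\Xi]=0$, and \eqref{heat} follows.

For $r\geq1$ we use the Jacobi identity, $[X,\Xi]=0$ and \eqref{PXi}:
\begin{align}
[X^{(r)},\Xi]&=\sum_{k=0}^{r-1}\big[X^{(k)},-2iH+iQ\big]^{(r-1-k)}\nonumber\\
&=2r\,(\gamma^jD_jX)^{(r-1)}+(\text{degree}\le2r-2).
\end{align}
In the second line we used $[H,P]=0$ and $[X,H]=i\gamma^jD_jX$. The last term again contributes $O(t^{-r})$ to the trace of \eqref{BH}. A constant matrix-valued form $\alpha$ satisfies $[\alpha,P_0]=[F,\alpha]$. Thus $(\gamma^jD_jX)^{(r-1)}Y$ has degree $2r-1$, with leading part $(\ad F)^{r-1}(DX)\,Y$. Applying \eqref{getz} and integrating over $M$, we obtain \eqref{heat} with
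\[
\beta_r=\frac{i\,r}{2\sqrt\pi}\int_M\Ah\,\tr\big((\ad\sF)^{r-1}(DX)\,Y\,e^{\sF}\big).
\]
Differentiating the first equality in \eqref{Wsym} $r-1$ times at $\sigma=0$ shows that the integral equals $(-1)^rW^{(r-1)}(0)$. This proves \eqref{beta}.

\section{The single sums}

Let $B$ and $\beta_r$ be as in Appendix A. Let $g$ be smooth on $[0,\infty)$ and rapidly decreasing with all derivatives, with $g(0)=0$. We claim that
\begin{equation}\label{single}
\lim_{h\to0}\sum_{x_a>0}\epsilon_a\,x_a^{-2r}g(hx_a)\,B_{aa}=\frac{2\beta_r}{\Gamma(r+1/2)}\int_0^\infty g(x)\frac{dx}{x}.
\end{equation}
For $r=0$, $B=[X,Y]$ and $g(x)=f(x,x)-\varphi(x,x)$, this says that the last term of \eqref{vev} tends to zero.

For large ${\rm Re}\,z$, and with $z'=r+(1+z)/2$, define
\begin{equation}\label{zeta}
\mathcal Z(z)=\sum_{x_a>0}\epsilon_a\,x_a^{-2r-z}B_{aa}=\frac1{\Gamma(z')}\int_0^\infty t^{z'-1}\Tr\big(BHe^{-tP}\big)\,dt .
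\end{equation}
The trace decays exponentially for $t\to\infty$, since $H$ annihilates the zero modes. By \eqref{heat}, $\mathcal Z$ continues to ${\rm Re}\,z>-1$. Its only possible singularity there is a simple pole at $z=0$, with residue $2\beta_r/\Gamma(r+1/2)$.

We also need that $\mathcal Z$ grows at most polynomially in vertical strips. This is a familiar property of spectral zeta functions (compare \cite{DG}), and it can be seen as follows. Truncate \eqref{exp} at a high order $l_0$ and cut it off near the diagonal. The resulting kernel makes sense for ${\rm Re}\,t>0$. With $c=\cos(\arg t)$ we have $|e^{-|\xi|^2/4t}|=e^{-c|\xi|^2/4|t|}$. So for $|t|\le1$ this kernel solves the heat equation up to an error which, with any given number of derivatives, is $O(|t|^{l_0-C}c^{-C'})$. The constant $C$ does not depend on $l_0$.

For ${\rm Re}\,t>0$ the operator $e^{-tP}$ is a contraction of each Sobolev space defined by $P$. Duhamel's formula along the ray from $0$ to $t$ therefore gives a bound of the same form for the difference from the true kernel. Hence \eqref{heat} holds for ${\rm Re}\,t>0$, $|t|\le1$, with remainder $O(|t|^{-r}c^{-C'})$. For $|t|\geq1$, Weyl's law shows that the trace is $O(c^{-C'}e^{-c_0c|t|})$ for some $c_0>0$. Now turn the path of integration in \eqref{zeta} to the ray
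\[
\arg t={\rm sgn}({\rm Im}\,z')\,\big(\pi/2-1/|{\rm Im}\,z'|\big).
\]
The continued integral is then bounded by $e^{-\pi|{\rm Im}\,z'|/2}$ times a power of $|{\rm Im}\,z'|$. By Stirling's formula this compensates the exponential growth of $1/\Gamma(z')$.

The Mellin transform $\tilde g(z)=\int_0^\infty g(x)x^{z-1}dx$ is holomorphic for ${\rm Re}\,z>-1$. Repeated partial integration shows that it decreases rapidly in vertical strips. For large $z_0$, the sum in \eqref{single} equals
\[
\frac1{2\pi i}\int_{{\rm Re}\,z=z_0}h^{-z}\,\tilde g(z)\,\mathcal Z(z)\,dz .
\]
Move the line to ${\rm Re}\,z=-1/2$. The residue at $z=0$ is the right hand side of \eqref{single}, and the remaining integral is $O(h^{1/2})$.

\section{The double sum}

We now prove \eqref{limSigma}. There are finitely many $a$ with $x_a=0$, and their contribution to \eqref{Sigma} tends to zero by dominated convergence. For the other terms we expand in $\rho=x_b^2/x_a^2$. Put
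\[
g_r(x)=\partial_\rho^{\,r}f(x,x\sqrt\rho)\big|_{\rho=1},\qquad r\geq1 .
\]
These functions satisfy the assumptions of Appendix B, and $\int_0^\infty g_r(x)\,dx/x=\ell^{(r)}(1)$. For all $x>0$ and $\rho\geq0$,
\begin{equation}\label{taylor}
\Big|f(x,x\sqrt\rho)-f(x,x)-\sum_{r=1}^{d+1}\frac{g_r(x)}{r!}(\rho-1)^r\Big|\le C\,x\,|\rho-1|^{d+2}.
\end{equation}
For $|\rho-1|\le1/2$ this is Taylor's formula, since every $\rho$-derivative of $f(x,x\sqrt\rho)$ is uniformly $O(x)$ there. For $|\rho-1|\geq1/2$ it follows from $|g_r(x)|\le Cx$ and $|f(x,x\sqrt\rho)-f(x,x)|\le Cx|\rho-1|$.

Observe that $(x_b^2-x_a^2)^rX_{ab}=(X^{(r)})_{ab}$. Since $P$ has scalar principal symbol, $X^{(r)}$ is a differential operator of order at most $r$. The Cauchy--Schwarz inequality and the elliptic estimate give
\[
\sum_b\big|(X^{(r)})_{ab}Y_{ba}\big|\le\big\|(X^{(r)})^*\zeta_a\big\|\,\|Y\zeta_a\|\le C(1+x_a)^r .
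\]
The remainder in \eqref{taylor}, taken at $x=hx_a$, thus contributes to $\Sigma_h$ at most
\[
Ch\sum_{x_a>0}x_a^{\,1-2(d+2)}(1+x_a)^{d+2}=O(h),
\]
because $\sum_{x_a>0}x_a^{-d-1}$ converges by Weyl's law. We are left with
\begin{equation}
\Sigma_h(X,Y)=\sum_{r=1}^{d+1}\frac1{r!}\sum_{x_a>0}\epsilon_a\,x_a^{-2r}g_r(hx_a)\,(X^{(r)}Y)_{aa}+o(1).
\end{equation}
Insert \eqref{single} and \eqref{beta}, and put $r=k+1$. This gives
\begin{align}
\lim_{h\to0}\Sigma_h(X,Y)&=\frac{i}{\sqrt\pi}\sum_{k=0}^{d}(-1)^{k+1}\frac{\ell^{(k+1)}(1)}{\Gamma(k+3/2)}\,\frac{W^{(k)}(0)}{k!}\nonumber\\
&=\frac{i}{2\pi}\sum_{k=0}^dm_k\frac{W^{(k)}(0)}{k!}.
\end{align}
The degree of $W$ is at most $n-1\le d$, so the last sum is $\cM[W]$. This proves \eqref{limSigma}, and with it \eqref{main}.

\end{document}
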